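\documentclass[twocolumn,pra,aps]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{Point-mass derivation of all linear restrictions on the entanglement vector of $N$ qudits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find every linear inequality obeyed by the purity-based entanglement measures $Y_1,\dots,Y_N$ of a pure state of $N$ parties with $M$ states each, for all $N$ and $M$. The polygon inequality, known for qubits and conjectured for qudits, fails whenever $N,M\ge3$. It is replaced by an explicit polytope, generated by arrangements of $M$ equal point masses on a grid. As a consequence, no $Y_n$ exceeds $(3+\sqrt3)/4$ times the sum of the others, and this factor is optimal. For $N$ qutrits, and for mixed states of two qutrits, we also obtain the exact attainable regions in closed form.
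\end{abstract}
\maketitle

\noindent{\bf Introduction.} The parties of a pure multiparty state cannot have arbitrary purities. For qubits the restrictions are the polygon inequalities \cite{Higuchi,Bravyi}. Alonso, Qian, and Eberly \cite{AQE} interpreted them through centers of mass and wrote them as
\be
Y_n\le\sum_{n'\ne n}Y_{n'},\label{polygon}
\ee
where $Y_n$ is a normalized measure of the mixedness of party $n$. On numerical evidence, they suggested that (\ref{polygon}) also holds when all parties have $M>2$ states \cite{AQE,QAE}.

Polygon inequalities have since been proved for qudits with other, dimension-independent measures \cite{Yang,Shi}, and the $M\to\infty$ limit of (\ref{polygon}) follows from Audenaert's norm inequality \cite{Audenaert}. Convex hulls in terms of the purities themselves are known for three-party pure states \cite{Aragon} and, with unrestricted dimensions, for three-party mixed states \cite{MorelliHuber}. At fixed dimension, Morelli {\it et al.} found the least purity of a two-party state with given marginal purities \cite{Morelli20}. They also bounded the greatest purity, tightly for qubits, and left its improvement for $M\ge3$ open \cite{Morelli24}. The two-qutrit region has been mapped numerically \cite{Garcia}. The underlying spectral problem was solved by Klyachko \cite{Klyachko}, but his inequalities have to be generated separately for each $N$ and $M$. For three qutrits they are explicit \cite{Franz,Higuchi3}, and the purity region has been constructed from them in \cite{Aragon}.

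In this letter we show that (\ref{polygon}) is false for all $N,M\ge3$, and we find the complete set of linear inequalities that takes its place. We then determine the nonlinear boundary for any number of qutrits. The proofs are in the Supplemental Material.

\noindent{\bf Measures of purity.} Let $N,M\ge2$. For a probability distribution $\lambda$ with at most $M$ nonzero entries, define as in \cite{AQE}
\be
Q(\lambda)=\sqrt{\frac{M\sum_m\lambda_m^2-1}{M-1}},\qquad Y(\lambda)=1-Q(\lambda).
\ee
On any fixed set of $M$ entries, $Q$ is $\sqrt{M/(M-1)}$ times the Euclidean distance to the uniform distribution $u$. It is therefore convex, and it is linear along each ray leaving $u$. If $\lambda$ is majorized by $\lambda'$, written $\lambda\prec\lambda'$, then $Q(\lambda)\le Q(\lambda')$.

For a pure state, $Q_n$ and $Y_n$ denote these functions evaluated on the spectrum of party $n$. We call $\R$ the set of all attainable entanglement vectors ${\bf Y}=(Y_1,\dots,Y_N)$, and we write $H(x)=\max(0,x)$.

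\noindent{\bf Point masses on a grid.} Single out party 1, and let the others label a grid of sites ${\bf x}=(x_2,\dots,x_N)$, with levels $x_n=0,\dots,M-1$ and axis vectors ${\bf e}_n$. A {\it placement} $p$ consists of $M$ nonnegative masses, of total mass one, at distinct sites ${\bf x}^{(0)},\dots,{\bf x}^{(M-1)}$. Its marginal for party $n$ is $p_n$. The state
\be
|\psi_p\rangle=\sum_{m=0}^{M-1}\sqrt{p({\bf x}^{(m)})}\,|m\rangle|{\bf x}^{(m)}\rangle\label{state}
\ee
has diagonal one-party density matrices, with $Y_1=Y(p)$ and $Y_n=Y(p_n)$ for $n\ge2$.

A placement with equal masses will be called a {\it diagram}. It has $Y_1=1$, and we denote its remaining components by $\bm\eta=(\eta_2,\dots,\eta_N)$. The simplest diagrams are {\it stars}. A star occupies the origin and the first $k_n$ further sites of each axis, with $\sum_nk_n=M-1$. It has $\eta_n=y_{k_n}$, where
\be
y_k=1-\sqrt{\frac{(M-k)(M-k-1)}{M(M-1)}}.
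\ee
This sequence rises from $y_0=0$ to $y_{M-1}=1$ and is strictly convex. Hence $y_1+y_{M-2}<1$ for $M\ge3$, so a star with arms of lengths $1$ and $M-2$ violates (\ref{polygon}). For three qutrits this is the state
\be
(|000\rangle+|110\rangle+|201\rangle)/\sqrt3,\label{counter}
\ee
with $Y_1=1$ and $Y_2+Y_3=2-2/\sqrt3\approx0.845$.

\noindent{\bf Entanglement vector and restrictions.} Our main result is that diagrams determine all linear restrictions. Let $\kappa$ be the piecewise linear function with nodes $\kappa(y_k)=k$, continued as $\kappa(y)=M-1$ for $y\ge1$. It is concave and nondecreasing.

{\it For every $N$ and every $M\ne4$, the convex hull of $\R$ is the polytope of vectors ${\bf Y}\in[0,1]^N$ that satisfy}
\be
\sum_{n'\ne n}\kappa\!\left(\frac{Y_{n'}}{Y_n}\right)\ge M-1\label{main}
\ee
{\it for every $n$ with $Y_n>0$.}

For qubits, $\kappa(y)=\min(y,1)$ and (\ref{main}) is the polygon inequality. For three qutrits, it reads
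\be
Y_1\le Y_2+\frac{1+\sqrt3}{2}\,Y_3,
\ee
together with its permutations.

The result has a second form, which includes $M=4$. Let $\K$ be the set of vectors that are componentwise at least as large as some convex combination of the vectors $\bm\eta$ of diagrams. {\it For all $N$ and $M$, the convex hull of $\R$ consists of the ${\bf Y}\in[0,1]^N$ with}
\be
(Y_{n'}/Y_n)_{n'\ne n}\in\K\label{mainK}
\ee
{\it for every $n$ with $Y_n>0$. Stars suffice to generate $\K$ unless $M=4$, when the $2\times2$ squares must be added.} A square has two components equal to $1-1/\sqrt3$ and the others zero. Physically, party 1 then shares one Bell pair with each of two partners.

The optimal correction to (\ref{polygon}) follows at once:
\be
C_{N,M}\,Y_n\le\sum_{n'\ne n}Y_{n'},\label{constant}
\ee
where $C_{N,M}$ is the least value of $\sum_n\eta_n$ over diagrams. Since $y_k$ is convex, the best star has arms as equal as possible. Writing $M-1=k(N-1)+r$ with $0\le r<N-1$, we obtain
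\be
C_{N,M}=(N-1-r)\,y_k+r\,y_{k+1},\qquad M\ne4,
\ee
where the last term is absent if $r=0$.

Convexity also shows that every star has
\be
\sum_n\eta_n\ge(M-1)y_1\ge1-\frac{M+1}{2M^2}.\label{starbound}
\ee
For $M=4$ we have $3y_1\approx0.879$, so the square does better than any star. Thus $C_{N,3}=C_{N,4}=2-2/\sqrt3$ for all $N\ge3$, while (\ref{starbound}) gives $C_{N,M}\ge0.88$ for $M\ge5$. It follows that, for all $N$ and $M$,
\be
Y_n\le\frac{3+\sqrt3}{4}\sum_{n'\ne n}Y_{n'},
\ee
with equality for the state (\ref{counter}).

\noindent{\bf Attainable vectors.} Membership in $\R$ itself is also a classical question. Label the parties so that $Y_1$ is the largest component of ${\bf Y}\in[0,1]^N$. {\it Then ${\bf Y}\in\R$ if and only if there are a probability vector $\alpha$ with $M$ entries and a distribution $q$ on the grid such that}
\be
q\prec\alpha,\quad Y(\alpha)\ge Y_1,\quad Y(q_n)\le Y_n\ \ (n\ge2).\label{criterion}
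\ee
Here $\alpha$ is padded with zeros, and $q$ may occupy any number of sites.

This criterion shows that the polygon inequalities, though not necessary, are {\it sufficient} for every $M$. Suppose that $0<Y_1\le S=\sum_{n\ge2}Y_n$, and take $h=Y_1/M$ and $\alpha=(1-(M-1)h,h,\dots,h)$. Put the first mass at the origin, and put $hY_n/S$ at each of the other $M-1$ sites of axis $n$. The resulting $q$ arises by splitting entries of $\alpha$, so $q\prec\alpha$. Also, $Y(\alpha)=Y_1$ and $Y(q_n)=Y_1Y_n/S\le Y_n$.

By (\ref{constant}), any point of the convex hull can therefore be brought into $\R$ by lowering its largest component by at most $1-C_{N,M}\le(M+1)/(2M^2)$.

\noindent{\bf Example: pure states of $N$ qutrits.} For $M=3$ the criterion (\ref{criterion}) can be solved completely. Order the parties so that $0\le Q_1\le\dots\le Q_N\le1$, and define
\be
t_n=\frac12\left[1-\sqrt{\frac{H(4Q_n^2-1)}{3}}\right],\qquad s=\sum_{n\ge3}t_n.\label{tdef}
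\ee
For $Q_n\ge1/2$, $t_n$ is the smaller eigenvalue of a rank-two state with this value of $Q$. {\it The given values are attained by a pure state if and only if}
\begin{subequations}\label{qutrit}
\be
Q_1\ge Q_2-\sqrt3\,s\label{qa}
\ee
{\it in the case $Q_2\le1/\sqrt3$, and}
\be
Q_1^2\ge H^2\!\left[1-\tfrac32(t_2+s)\right]+\tfrac34H^2(t_2-s)\label{qb}
\ee
\end{subequations}
{\it in the case $Q_2\ge1/\sqrt3$.}

For $N=3$, relation (\ref{qa}) is the bound of \cite{Morelli24}, which is thus exact in the first case. The region is not convex. For instance, the midpoint between ${\bf Y}=(1,1,0)$ and the vector of the state (\ref{counter}) has $Q_1=0$, $Q_2\approx0.289$, and $\sqrt3\,s\approx0.256$.

\noindent{\bf Mixed states of two parties.} The region found in \cite{AQE} for two qubits and a four-state party describes, by purification, all two-qubit mixed states. We can now give its qutrit counterpart. Let $P={\rm tr}(\rho_{AB}^2)$ for two qutrits with $Q_A\le Q_B$, and let $t$ be obtained from $Q_B$ through (\ref{tdef}). The largest possible purity is
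\begin{subequations}\label{Pmax}
\be
P_{\max}=\frac12+\frac12\left[1-\frac{2(Q_B-Q_A)}{\sqrt3}\right]^2\label{Pa}
\ee
if $Q_B\le1/\sqrt3$. Otherwise it is
\be
P_{\max}=\frac12+\frac12\left[t+\sqrt{\frac{4Q_A^2-(1-3t)^2}{3}}\right]^2\label{Pb}
\ee
if $Q_A+\sqrt3\,t\ge1/\sqrt3$, and
\be
P_{\max}=\frac13+\frac23\left(Q_A+\sqrt3\,t\right)^2\label{Pc}
\ee
\end{subequations}
if $Q_A+\sqrt3\,t<1/\sqrt3$. The smallest possible purity is known from \cite{Morelli20}:
\be
P_{\min}=\frac{1+2Q_A^2+2Q_B^2+4H^2(Q_A+Q_B-1)}{9}.
\ee
Every intermediate value occurs. This settles the problem of \cite{Morelli24} for qutrits, and gives the region of \cite{Garcia} analytically.

\noindent{\bf Concluding remarks.} For any number of parties of equal dimension, the convex hull of the entanglement vectors is a polytope. Its vertices come from product states and from arrangements of equal point masses, and the qubit polygon inequality is its simplest instance. For $M\ge4$ we have not obtained the boundary of $\R$ itself in closed form. It is specified by (\ref{criterion}), and it lies between the polygon polytope and the convex hull. General unequal dimensions also remain open.

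\section*{Supplemental Material}

We use three published facts. The diagonal of a Hermitian matrix is majorized by its spectrum \cite{Marshall}. The relation $q\prec\alpha$ holds if and only if $q$ is a convex combination of permutations of $\alpha$ \cite{Marshall}. Finally, the $N$-tuples of decreasingly ordered one-party spectra of pure states form a convex set \cite{Ness,Walter}. The last fact is needed only from Sec.~C onward.

\subsection{Derivation of the convex hull}

For weights $w_2,\dots,w_N\ge0$, let $C$ be the minimum of $\sum_nw_n\eta_n$ over diagrams. We first prove that every pure state satisfies
\be
\sum_{n\ge2}w_nY_n\ge C\,Y_1.\label{linear}
\ee
By continuity we may assume that all $w_n>0$, so that $C>0$. The diagram lying along axis $n$ shows that $C\le w_n$.

{\it Reduction to placements.} This step is standard. It underlies Klyachko's basic inequalities \cite{Klyachko} and the minimization of mutual information in \cite{Jevtic}. Choose local bases in which all one-party density matrices are diagonal. Let $\alpha$ be the spectrum of party 1, and let $q$ be the diagonal of the joint density matrix of the other parties. That matrix has the same nonzero eigenvalues as party 1, so $q\prec\alpha$. Hence
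\be
q=\sum_\nu\omega_\nu\,p^{(\nu)}\label{mix}
\ee
is a convex combination of placements of the masses $\alpha$. The marginal $q_n$ is the spectrum of party $n$, so concavity gives $Y_n\ge\sum_\nu\omega_\nu Y(p^{(\nu)}_n)$.

It therefore suffices to show that
\be
F(p)=\sum_{n\ge2}w_nY(p_n)-C\,Y(p)
\ee
is nonnegative on the compact set of placements. Suppose instead that $F$ has a negative minimum at $p$.

{\it All $M$ masses positive.} Let $u$ be the diagram on the same sites, so that $F(u)\ge0$. The distribution $u+z(p-u)$ is a placement for $z$ ranging from $0$ to slightly beyond $1$. Along this ray the last term of $F$ is affine and the others are concave. A concave function with an interior minimum is constant. This contradicts $F(u)\ge0>F(p)$.

{\it Fewer than $M$ masses positive.} Now $Q(p)$ and all $Q(p_n)$ are positive, so $F$ is differentiable at $p$. Up to a positive factor that does not depend on ${\bf x}$, its derivative with respect to $p({\bf x})$ is
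\be
p({\bf x})-\sum_n\mu_np_n(x_n),\qquad\mu_n=\frac{w_nQ(p)}{C\,Q(p_n)}.
\ee
Because one mass is unused, we may transfer a little mass from an occupied site to {\it any} site. The derivative therefore has a common value on the occupied sites and is no smaller on the empty ones. Label the levels so that $p_n(0)$ is the largest entry of $p_n$. These conditions then say that
\be
p({\bf x})=H\Big(a-\sum_n\mu_n[p_n(0)-p_n(x_n)]\Big),\label{kkt}
\ee
where $a=p({\bf 0})$ is the largest mass. Each party has an empty level $j$, and Eq.~(\ref{kkt}) at the site $j{\bf e}_n$ gives
\be
\mu_np_n(0)\ge a.\label{mu}
\ee

Now fix $n$ and any level $j$. Put $\gamma=p_n(j)/p_n(0)\le1$, and let ${\bf x}'$ collect the coordinates other than $x_n$. From (\ref{kkt}), (\ref{mu}), and $p(0,{\bf x}')\le a$, we find
\be
p(j,{\bf x}')\le H\big(p(0,{\bf x}')-a(1-\gamma)\big)\le\gamma\,p(0,{\bf x}').
\ee
Both ends sum over ${\bf x}'$ to $p_n(j)$, so they are equal for every ${\bf x}'$. Each coordinate is thus independent of the rest, and $p$ is the product of its marginals.

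If all marginals except possibly $p_n$ are concentrated on one level, then $F(p)=(w_n-C)Y(p)\ge0$, a contradiction. Otherwise we may assume that $p_2$ and at least one other marginal are not concentrated. Then $\sigma=Q(p_2)<1$, and
\be
\Pi=\prod_{n\ge3}\sum_jp_n(j)^2<1.
\ee
Shift $p_2$ continuously toward level $0$, keeping the product form and the other factors. No new site becomes occupied, $\sigma$ increases, and
\be
F={\rm const}-w_2\sigma+C\sqrt{\Pi\sigma^2-\frac{1-\Pi}{M-1}}.
\ee
This function of $\sigma$ is strictly concave, and its initial derivative is $w_2(\Pi/\mu_2-1)$. The derivative is not positive, because (\ref{mu}) gives
\be
\mu_2\ge\frac{a}{p_2(0)}=\prod_{n\ge3}p_n(0)\ge\Pi.
\ee
Hence $F$ strictly decreases, contradicting minimality. This proves (\ref{linear}).

{\it Completeness.} The set $\K$ is closed, convex, and stable under increasing any component. It is therefore the intersection of the half-spaces $\sum_nw_n\eta_n\ge C$ over all nonnegative weights. Relation (\ref{linear}) and its permutations then give (\ref{mainK}) throughout the convex hull of $\R$.

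Conversely, let ${\bf Y}\in[0,1]^N$ satisfy (\ref{mainK}), with largest component $Y_1>0$. There is an average $\bar{\bm\eta}$ of diagram vectors with $\bar\eta_n\le Y_n/Y_1\le1$. Write $Y_n/Y_1=(1-\theta_n)\bar\eta_n+\theta_n$ with $\theta_n\in[0,1]$.

Draw a diagram according to this average. Independently for each $n$, with probability $\theta_n$, make the replacement
\be
x_n^{(m)}\to m\quad\text{for all }m.\label{replace}
\ee
The sites remain distinct. The component $\eta_n$ becomes $1$, and the other components are unaffected. The states (\ref{state}) so obtained have mean entanglement vector ${\bf Y}/Y_1$. Product states give the origin, so ${\bf Y}$ lies in the convex hull of $\R$. Only finitely many vectors were used, so the hull is a polytope.

\subsection{Reduction of diagrams to stars}

Let $\K_*$ be the set of $\bm\eta\ge0$ with $\sum_n\kappa(\eta_n)\ge M-1$. It is convex, is stable under increasing components, and contains the star vectors.

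It is also generated by the star vectors. Given $\bm\eta\in\K_*$, lower its components until they lie in $[0,1]$ and the sum equals $M-1$. The numbers $\kappa(\eta_n)$ then have an integer sum. They are therefore an average of integer vectors with the same sum, each obtained by rounding the entries up or down. Since $\kappa^{-1}$ is affine between consecutive integers, $\bm\eta$ is the same average of star vectors.

It remains to show that every diagram has its vector in $\K_*$, unless $M=4$ and that vector dominates the vector of a square.

Order the levels of each party by decreasing occupation. If a mass can move to an empty site by lowering one coordinate, move it. This strictly increases the purity of that marginal and leaves the others unchanged. Reorder and repeat. The process ends at a diagram with no larger $\eta_n$, in which lowering any coordinate of an occupied site gives an occupied site. We need only treat such diagrams.

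For one party, let $b_0\ge\dots\ge b_\ell\ge1$ count the occupied sites in its levels, and put
\be
R=\sum_{j\ge0}b_j(b_j-1),\qquad K=\sum_{j\ge1}(b_j-1).
\ee
Then $\eta=1-\sqrt{R/[M(M-1)]}$. Let $\phi$ interpolate $\sqrt{b(b-1)}$ linearly between the integers $b\ge1$. By the definition of $\kappa$, for $1\le b\le M$,
\be
\kappa(\eta)\ge M-b\iff\sqrt R\le\phi(b).\label{equiv}
\ee

An occupied site other than the origin either lies on an axis, and is counted in one $\ell_n$, or is counted in at least two of the $K_n$. Hence $\sum_n(\ell_n+K_n/2)\ge M-1$. Since $M=b_0+\ell+K$, it suffices to show for each party that
\be
\sqrt R\le\phi(b_0+K/2).\label{goal}
\ee

This is trivial for $K=0$. In general, $R\le b_0(b_0-1)+b_1K$. For even $K$,
\be
\phi^2(b_0+K/2)=b_0(b_0-1)+b_0K+\frac{K(K-2)}4,
\ee
which proves (\ref{goal}). For odd $K$, put $b=b_0+(K-1)/2$. Then
\begin{align}
\phi^2(b+\tfrac12)&=\tfrac12\big(b^2+b\sqrt{b^2-1}\big)\ge b^2-\tfrac12\nonumber\\
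&=b_0(b_0-1)+b_0K+\frac{(K-1)^2-2}{4}.
\end{align}
This proves (\ref{goal}) if $K\ge3$, or if $K=1$ and $b_1<b_0$.

The only case left is $K=1$ with $b_0=b_1=2$. The diagram then consists of two adjacent rows, of lengths $M-2$ and $2$. For $M=4$ it is the square. For $M\ge5$, its two nontrivial parties have $R=4$ and $R'=(M-2)(M-3)+2$. All slopes of $\phi$ exceed one, so
\begin{align}
\sqrt R&=\phi(2)+2-\sqrt2\le\phi(2.6),\\
\sqrt{R'}&\le\phi(M-2)+\sqrt8-\sqrt6\le\phi(M-1.6).
\end{align}
By (\ref{equiv}), the two values of $\kappa$ add up to at least $(M-2.6)+1.6=M-1$. Thus $\K=\K_*$ for $M\ne4$, which turns (\ref{mainK}) into (\ref{main}). For $M=4$, only the squares need to be added.

\subsection{Derivation of the attainability criterion}

The necessity of (\ref{criterion}) follows from the reduction to placements in Sec.~A.

For sufficiency, order $\alpha$ decreasingly. Mixing it with $(1,0,\dots,0)$ preserves $q\prec\alpha$, so we can arrange that $Y(\alpha)=Y_1$. Decompose $q$ as in (\ref{mix}), and let $\bar\beta_n$ be the average of the decreasingly ordered marginals $p_n^{(\nu)}$. Then $q_n\prec\bar\beta_n$, and so
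\be
Y(\bar\beta_n)\le Y_n\le Y(\alpha).
\ee
By continuity, some $\beta_n=(1-\theta_n)\bar\beta_n+\theta_n\alpha$ with $\theta_n\in[0,1]$ has $Y(\beta_n)=Y_n$.

Draw $p^{(\nu)}$ with probability $\omega_\nu$, and apply (\ref{replace}) to each party $n$ with probability $\theta_n$. The replacement changes that party's spectrum to $\alpha$ and leaves the others unchanged. The ordered spectra of the resulting states (\ref{state}) average to $(\alpha,\beta_2,\dots,\beta_N)$. By the convexity theorem, this tuple belongs to a pure state.

\subsection{Derivation of the inequalities for $N$ qutrits}

For a normalized triple $(\lambda_0,\lambda_1,\lambda_2)$ we have
\be
Q^2=\tfrac34(\lambda_0-\lambda_2)^2+\tfrac14(1-3\lambda_1)^2,\label{Qform}
\ee
and likewise for any permutation of the entries. For $0\le d\le1/2$, the condition $Q(1-d,d,0)\ge Q_n$ is equivalent to $d\le t_n$. We write $T=t_2+s$.

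{\it Necessity.} Let $\alpha=(a_0,a_1,a_2)$ be the ordered spectrum of party 1. We claim that there are $d_n\ge0$ with $\sum_{n\ge2}d_n=a_1+a_2$, such that the spectrum of party $n$ has largest entry at most $1-d_n$ and smallest entry at least $d_n-a_1$. These conditions survive averaging, so by (\ref{mix}) it is enough to check them for placements.

If some party separates all three masses, give it $d_n=a_1+a_2$. Otherwise, two different parties each separate a different mass from the other two. One of these masses is $a_0$ or $a_1$. Give that party $d_n=a_1$, and give the other $d_n=a_2$. In both cases set the remaining $d_n$ to zero. The claim follows.

The spectrum of party $n$ is therefore majorized by
\be
\beta(d_n)=\big(1-d_n,\ \min(d_n,a_1),\ H(d_n-a_1)\big),
\ee
so $Q_n\le Q(\beta(d_n))$. The right side is nonincreasing in $d_n$ and the $Q_n$ are ordered, so we may rearrange the $d_n$ to have $d_2\ge d_3\ge\dots$. For $n\ge3$ this gives $d_n\le a_1\le1/2$, hence $d_n\le t_n$, and so
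\be
v=\sum_{n\ge3}d_n\le s.
\ee

The vector $\beta=\beta(d_2)$ is obtained from $\alpha$ by adding $v$ to the first entry and removing a total of $v$ from the other two. Thus $\|\beta-\alpha\|\le\sqrt2\,v$, and $Q_2\le Q_1+\sqrt3\,v$. This proves (\ref{qa}).

Now let $Q_2\ge1/\sqrt3$, so that $t_2\le1/3$. Any ordered triple $\lambda$ with
\be
\lambda_1+\lambda_2\le T,\qquad\lambda_2\le s\label{twobounds}
\ee
has $Q^2(\lambda)$ at least equal to the right side of (\ref{qb}). If $s\ge t_2$, this follows from $Q(\lambda)\ge1-\frac32(\lambda_1+\lambda_2)$. If $s<t_2$, then $\lambda$ majorizes the ordered triple $(1-T,t_2,s)$, for which $Q^2$ equals that right side.

If $d_2\le a_1$, then $d_2\le t_2$ and $a_2\le v$. Hence $\alpha$ itself satisfies (\ref{twobounds}), and (\ref{qb}) follows.

If $d_2>a_1$, then $v<a_2$ and $\beta=(a_0+v,a_1,a_2-v)$. Choose $t'\le t_2$ with $Q(1-t',t',0)=Q(\beta)$. Since $\beta\prec(1-a_1,a_1,0)$, we have $a_1\le t'\le1/3$. Equation (\ref{Qform}) then implies that $\beta_0-\beta_2\le1-t'$, where the subscripts denote entries of $\beta$. The triple $\alpha'=(1-t'-v,t',v)$ is ordered and satisfies (\ref{twobounds}). Moreover,
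\be
\|\alpha\|^2-\|\alpha'\|^2=2v\,[1-t'-(\beta_0-\beta_2)]\ge0.
\ee
Hence $Q_1\ge Q(\alpha')$, and (\ref{qb}) follows again.

{\it Sufficiency.} We exhibit $\alpha$ and $q$ satisfying (\ref{criterion}). For $Q_2\le1/\sqrt3$, put $\epsilon=Q_2/\sqrt3$, $v=\min(s,\epsilon)$, and
\be
\alpha=\big(\tfrac13+\epsilon-v,\ \tfrac13,\ \tfrac13-\epsilon+v\big).
\ee
Place the first mass at the origin and the second at ${\bf e}_2$. Split the third into $1/3-\epsilon$ at $2{\bf e}_2$ and, if $s>0$, masses $vt_n/s$ at ${\bf e}_n$ for $n\ge3$. Then $q\prec\alpha$, $Q(q_2)=Q_2$, and $Q(q_n)\ge Q_n$ for $n\ge3$. Finally, $Q(\alpha)=H(Q_2-\sqrt3\,s)\le Q_1$ by (\ref{qa}).

For $Q_2\ge1/\sqrt3$, put $\xi=1/\max(1,3T/2)$. Place $\xi t_n$ at ${\bf e}_n$ for each $n\ge2$, and $1-\xi T$ at the origin, so that $Q(q_n)\ge Q_n$. If $s\le t_2$, then $\xi=1$ and we take $\alpha=(1-T,t_2,s)$. If $s>t_2$, then every $t_n\le T/2$ and we take $\alpha=(1-\xi T,\xi T/2,\xi T/2)$. In both cases $q\prec\alpha$, and $Q^2(\alpha)$ equals the right side of (\ref{qb}).

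\subsection{Derivation of the region for two-qutrit mixed states}

Purify $\rho_{AB}$ with a nine-state party $D$, whose purity is $P$, and take $A$ as party 1. The decomposition (\ref{mix}) still holds, on a larger grid. Each placement occupies at most three levels of $D$, which we relabel as $0,1,2$. The construction of Sec.~C, with $\theta_D=0$, gives a three-qutrit pure state with the same $Q_A$ and $Q_B$ and no smaller purity for $D$.

We therefore maximize $Q_D$ subject to (\ref{qutrit}), and use $P=(1+2Q_D^2)/3$. Let $\tau$ be obtained from $Q_D$ through (\ref{tdef}). For $Q_D\ge1/2$ we also have $P=[1+(1-2\tau)^2]/2$.

If $Q_B\le1/\sqrt3$ and $Q_D\ge Q_B$, the condition is $\tau\ge(Q_B-Q_A)/\sqrt3$. This lower bound is at most $1/3$, so equality is compatible with $Q_D\ge Q_B$. It gives (\ref{Pa}).

If $Q_B>1/\sqrt3$ and $Q_D\ge1/\sqrt3$, then (\ref{qb}) becomes, for either order of $B$ and $D$,
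\be
Q_A^2\ge\tfrac34(1-t-2\tau)^2+\tfrac14(1-3t)^2.
\ee
The right side decreases on $0\le\tau\le1/3$, from $Q_B^2$ to $3(1/3-t)^2$. A solution thus exists exactly when $Q_A+\sqrt3\,t\ge1/\sqrt3$, and the least $\tau$ gives (\ref{Pb}). Otherwise $Q_D<1/\sqrt3$. For $Q_D\ge Q_A$, relation (\ref{qa}) then reads $Q_D\le Q_A+\sqrt3\,t$, which gives (\ref{Pc}).

Finally, the states with given $Q_A$ and $Q_B$ form a connected set. Each is joined by a line segment to the product of its marginals. The qutrit states with a given $Q$ are connected, because their ordered spectra form an arc and the unitary group is connected. Hence $P$ takes every value between $P_{\min}$ and $P_{\max}$.

\begin{thebibliography}{99}
\bibitem{Higuchi} A. Higuchi, A. Sudbery, and J. Szulc, Phys. Rev. Lett. {\bf 90}, 107902 (2003).
\bibitem{Bravyi} S. Bravyi, Quantum Inf. Comput. {\bf 4}, 12 (2004).
\bibitem{AQE} M. A. Alonso, X.-F. Qian, and J. H. Eberly, ``Center-of-mass interpretation for bipartite purity analysis of $N$-party entanglement,'' arXiv:1609.08060.
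\bibitem{QAE} X.-F. Qian, M. A. Alonso, and J. H. Eberly, New J. Phys. {\bf 20}, 063012 (2018).
\bibitem{Yang} X. Yang, Y.-H. Yang, and M.-X. Luo, arXiv:2205.08801.
\bibitem{Shi} X. Shi, arXiv:2205.13043.
\bibitem{Audenaert} K. M. R. Audenaert, J. Math. Phys. {\bf 48}, 083507 (2007).
\bibitem{Aragon} L. Arag\'on-Mu\~noz, C. Chryssomalakos, A. G. Flores-Delgado, J. Martin, and E. Serrano-Ens\'astiga, arXiv:2612.12194.
\bibitem{MorelliHuber} S. Morelli and F. Huber, arXiv:2612.17074.
\bibitem{Morelli20} S. Morelli, C. Kl\"ockl, C. Eltschka, J. Siewert, and M. Huber, Linear Algebra Appl. {\bf 584}, 294 (2020).
\bibitem{Morelli24} S. Morelli, C. Eltschka, M. Huber, and J. Siewert, Phys. Rev. A {\bf 109}, 012423 (2024).
\bibitem{Garcia} A. Garc\'ia-Velo, M. Paraschiv, Y. Ban, E. Torrontegui, and R. Puebla, arXiv:2506.12406.
\bibitem{Klyachko} A. Klyachko, arXiv:quant-ph/0409113.
\bibitem{Franz} M. Franz, J. Lie Theory {\bf 12}, 539 (2002).
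\bibitem{Higuchi3} A. Higuchi, arXiv:quant-ph/0309186.
\bibitem{Marshall} A. W. Marshall, I. Olkin, and B. C. Arnold, {\it Inequalities: Theory of Majorization and Its Applications}, 2nd ed. (Springer, New York, 2011).
\bibitem{Ness} L. Ness, with an appendix by D. Mumford, Am. J. Math. {\bf 106}, 1281 (1984).
\bibitem{Walter} M. Walter, B. Doran, D. Gross, and M. Christandl, Science {\bf 340}, 1205 (2013).
\bibitem{Jevtic} S. Jevtic, D. Jennings, and T. Rudolph, Phys. Rev. Lett. {\bf 108}, 110403 (2012).
\end{thebibliography}

\end{document}
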